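\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{An Exact Sequence for Twisted Subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olberding proved that a subring $R$ of $S$ twisted by a module $K$ is analytically isomorphic to the idealization $S \star K$, and that $S \star K$ is faithfully flat over $R$ when the twisting is strong. We obtain both assertions by writing down the cokernel of $R \rightarrow S \star K$, which is a localization of $K$. The description of the completion of $R$ and the criterion for $R$ to be Noetherian follow in a few lines. We also give a short proof of the existence theorem for strongly twisted subrings, and we remove its restriction to positive characteristic.
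\end{abstract}

\maketitle

\section{Introduction}

Rings are assumed commutative and unital. If $K$ is a module over a ring $S$, then Nagata's \emph{idealization} $S \star K$ is the group $S \oplus K$ with the product $(s,k)(s',k') = (ss',sk'+s'k)$; see \cite{Na}. This ring has nilpotents as soon as $K \ne 0$. Olberding showed in \cite{Olb} that it can nevertheless be imitated by a subring of $S$, even when $S$ is a domain. The following two definitions are his.

\begin{defn} \label{twisted}
Let $C$ be a multiplicatively closed subset of $S$ whose elements are nonzerodivisors on both $S$ and $K$, so that $S \subseteq S_C$ and $K \subseteq K_C$. A derivation $D:S_C \rightarrow K_C$ with $D(C)=0$ \emph{twists $R$ by $K$ along $C$} if
\begin{itemize}
\item[(a)] $R = S \cap D^{-1}(K)$;
\item[(b)] the $S_C$-module $K_C$ is generated by $D(S_C)$; and
\item[(c)] $S \subseteq \Ker D + cS$ for every $c \in C$.
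\end{itemize}
\end{defn}

\begin{defn} \label{strong}
Suppose that $S$ is a domain, $F$ is its quotient field and $K$ is torsion-free. Put $FK = F \otimes_S K$. A derivation $D:F \rightarrow FK$ \emph{strongly twists $R$ by $K$} if (a) $R = S \cap D^{-1}(K)$; (b) $D(F)$ spans $FK$ over $F$; and (c) $S \subseteq \Ker D + sS$ for every nonzero $s \in S$.
\end{defn}

In both cases the Leibniz rule shows that $R$ is a ring and that
$$f:R \rightarrow S \star K, \qquad f(r) = (r,D(r)),$$
is an injective ring homomorphism. The main structure theorem of \cite{Olb}, Theorem 4.6 there, asserts that $f$ is an \emph{analytic isomorphism along $C$} in the sense of Weibel \cite{Wei}. This means that for each $c \in C$, the element $f(c)=(c,0)$ is a nonzerodivisor and $f$ induces an isomorphism $R/cR \cong S/cS \star K/cK$. The theorem also asserts that $f$ is faithfully flat when $D$ strongly twists $R$.

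We prove this, with no additional hypotheses, in Theorem~\ref{main}. The proof consists of checking that
\begin{equation} \label{seq}
0 \longrightarrow R \stackrel{f}{\longrightarrow} S \star K \stackrel{\delta}{\longrightarrow} K_C \longrightarrow 0, \qquad \delta(s,k) = D(s)-k, \tag{$*$}
\end{equation}
is an exact sequence of $R$-modules, where $R$ acts on the middle term through $f$. The first assertion then holds because $C$ acts bijectively on $K_C$. The second holds because in the strong case $K_C$ is a vector space over the quotient field of $R$.

We also reprove the three results that make the structure theorem a source of examples: the existence theorem, the formula $\widehat{R} \cong \widehat{S} \star \widehat{K}$, and the Noetherian criterion \cite[Theorem 3.5, Corollary 4.7, Theorem 5.2]{Olb}. These are Corollary~\ref{existence cor}, Corollary~\ref{completion} and Theorem~\ref{Noetherian} below. The existence theorem is stated in \cite{Olb,OlbMono,OlbSub} for positive characteristic only, because its proof uses $p$-th powers to find an element of $\Ker D \setminus \{0\}$ in each nonzero ideal. Our proof works in every characteristic.

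Preimages of modules under derivations were first used to build Noetherian rings by Ferrand and Raynaud \cite{FR}, whose method was developed by Goodearl and Lenagan \cite{GL}. The work closest to ours is Olberding's. In \cite{Olb}, the analytic isomorphism is obtained by showing that $S \cap \Ker D \subseteq S$ is an analytic extension and then quoting \cite[Proposition 3.5]{OlbAR}. As recorded in \cite[proof of Theorem 3.2]{OlbSub}, the proof of that proposition establishes, for each $c \in C$, the identities $K = D(cS \cap R)+cK$ and $D^{-1}(cK) \cap cS = cR$. From the analytic isomorphism Olberding deduces that in the strong case the cokernel of $f$ is torsion-free and divisible, and hence that $f$ is flat. Faithfulness is a separate argument. It uses the integrality of $S$ over $R$, obtained from a characterization of quadratic extensions \cite[Lemma 3.2]{OlbGFF}, and a calculation of extended ideals \cite[Lemma 4.5]{Olb}. The completion and the Noetherian criterion require in addition a comparison of prime ideals and a lemma on finite generation \cite[Proposition 2.4, Theorem 4.2, Lemma 5.1]{Olb}.

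Identifying the cokernel at the outset, by means of $\delta$, makes these intermediate results unnecessary. We keep Olberding's idea of reading flatness from the cokernel, along with two short calculations of his, which are given in full as Lemmas~\ref{onto} and~\ref{strong lemma}. For existence we follow \cite[Lemma 3.4]{Olb} in seeking a surjective derivation. Tran \cite[Lemma 2.1]{Tran}, working in positive characteristic and with a different target module, obtains surjectivity by listing all elements of the target as values on elements with independent differentials. We use the same device, but apply it to all nonzero principal ideals at once.

No result of these articles is assumed below. Besides elementary properties of flat modules, we need only the following standard facts, and those only in Section 2.

\smallskip

\textbf{(1.3)} \emph{Differentials of a field extension} \cite[Sections 25 and 26]{Ma}. For a field extension $F/k$, let $d:F \rightarrow \Omega_{F/k}$ be the universal $k$-linear derivation. Its image spans the $F$-vector space $\Omega_{F/k}$. If $B$ is a transcendence basis such that $F$ is separable algebraic over $k(B)$, then the elements $db$, $b \in B$, form a basis of $\Omega_{F/k}$.

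\section{Existence in arbitrary characteristic}

Conditions (b) and (c) of Definition~\ref{strong} both hold if $D$ maps every nonzero ideal of $S$ onto $FK$. When $F$ has enough differentials, this can be arranged one value at a time. The proof of the structure theorem in Section 3 does not depend on this section.

\begin{thm} \label{existence}
Let $S$ be a domain whose quotient field $F$ has a subfield $k$ with $\dim_F \Omega_{F/k} = |F|$, and let $K$ be a torsion-free $S$-module of rank at most $|F|$. Then there is a $k$-linear derivation $D:F \rightarrow FK$ such that $D(sS) = FK$ for every nonzero $s \in S$. This derivation strongly twists $S \cap D^{-1}(K)$ by $K$.
\end{thm}

\begin{proof}
The cardinal $\kappa = |F|$ is infinite, since a finite field has no nonzero derivations. Hence $|FK| \leq \kappa$, and we may list the elements of $(S \setminus \{0\}) \times FK$ as $(s_\alpha,v_\alpha)$, $\alpha < \kappa$.

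By the quotient rule, $d(S)$ spans $\Omega_{F/k}$. So does $d(sS)$ for each nonzero $s \in S$, because $s\,dx = d(sx) - x\,ds$. Since fewer than $\kappa$ vectors cannot span $\Omega_{F/k}$, we may choose recursively $x_\alpha \in s_\alpha S$ with $dx_\alpha$ outside the span of the $dx_\beta$, $\beta<\alpha$. The $dx_\alpha$ are then linearly independent, so there is an $F$-linear map $\phi:\Omega_{F/k} \rightarrow FK$ with $\phi(dx_\alpha) = v_\alpha$ for all $\alpha$. The derivation $D = \phi \circ d$ satisfies $D(sS) = FK$ for all nonzero $s \in S$.

In particular, (b) holds. Given $x \in S$ and $0 \ne s \in S$, choose $y \in sS$ with $D(y) = D(x)$. Then $x = (x-y)+y \in \Ker D + sS$, which is (c).
\end{proof}

In positive characteristic, case (1) of the next corollary contains \cite[Theorem 3.5]{Olb}.

\begin{cor} \label{existence cor}
Let $S$ be a domain with quotient field $F$. Assume that either
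\begin{itemize}
\item[(1)] $F$ is separably generated and of infinite transcendence degree over a finite or countable subfield $k$; or
\item[(2)] $S$ is uncountable and has characteristic $0$.
\end{itemize}
Then for each torsion-free $S$-module $K$ of rank at most $|F|$, and so for each one of at most countable rank, $S$ has a subring strongly twisted by $K$.
\end{cor}

\begin{proof}
In case (1), let $B$ be a separating transcendence basis of $F/k$. Then $|F| = |k(B)| = |B| = \dim_F \Omega_{F/k}$ by (1.3), so the theorem applies. Case (2) is the instance $k = \mathbb{Q}$ of case (1), since an uncountable field has infinite transcendence degree over its prime field.
\end{proof}

\begin{rem}
In characteristic $p>0$ even the recursion can be omitted. Choose $B \subseteq S$ so that the $db$, $b \in B$, form a basis of $\Omega_{F/k}$. As $|B| \geq |FK|$, some $k$-linear derivation $D$ maps $B$ onto $FK$. Then $D(sS) \supseteq D(s^pS) = s^pD(S) = FK$ for all nonzero $s \in S$.
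\end{rem}

\section{Structure of twisted subrings}

We turn to the structure theorem. The following notation is in force for the whole section.

\begin{quote}
\emph{$D$ is a derivation that twists the subring $R$ of $S$ by $K$ along $C$. The ring $T = S \star K$ is an $R$-algebra by way of $f(r) = (r,D(r))$. When $D$ strongly twists $R$, we take $C = (S \cap \Ker D) \setminus \{0\}$.}
\end{quote}

Note that $C \subseteq R$. Also $R_C = S_C$, since for each $s \in S$ there is $c \in C$ with $D(cs) = cD(s) \in K$. The first lemma, whose argument comes from \cite[Corollary 2.6]{Olb}, justifies the choice of $C$ in the strong case.

\begin{lem} \label{strong lemma}
If $D$ strongly twists $R$ by $K$, then $D$ twists $R$ by $K$ along $C = (S \cap \Ker D) \setminus \{0\}$, and $R_C = S_C = F$.
\end{lem}

\begin{proof}
Given a nonzero nonunit $s \in S$, write $s = a+s^2t$ with $a \in \Ker D$ and $t \in S$. Then $a = s(1-st)$ belongs to $C$, so $s$ is a unit of $S_C$. Thus $S_C = F$ and $K_C = FK$. The conditions of Definition~\ref{twisted} now follow from those of Definition~\ref{strong}, and $R_C=S_C$ as noted above.
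\end{proof}

The second lemma is the calculation behind \cite[Lemma 4.4]{Olb}.

\begin{lem} \label{onto}
$K_C = D(S)+K$.
\end{lem}

\begin{proof}
Dividing $S \subseteq \Ker D + c'cS$ by $c' \in C$ shows that $S_C = \Ker D + cS$ for every $c \in C$. In particular, $D(S_C) = D(S)$. By (b), it is enough to show that $uD(x) \in D(S)+K$ for all $u,x \in S_C$. Choose $c \in C$ with $cD(x) \in K$, and write $u = a+ct$ with $a \in \Ker D$ and $t \in S$. Then $uD(x) = D(ax) + t\,cD(x) \in D(S)+K$.
\end{proof}

\begin{thm} \label{main}
The sequence \eqref{seq} is an exact sequence of $R$-modules, and $f:R \rightarrow S \star K$ is an analytic isomorphism along $C$. If $D$ strongly twists $R$ by $K$, then $f$ is faithfully flat.
\end{thm}

\begin{proof}
The additive map $\delta(s,k) = D(s)-k$ is $R$-linear, because
$$\delta\big(f(r)(s,k)\big) = D(rs) - rk - sD(r) = r\big(D(s)-k\big).$$
Its kernel is $f(R)$ by (a), and it is onto by Lemma~\ref{onto}. So \eqref{seq} is exact. We identify $R$ with $f(R)$, so that $T/R \cong K_C$.

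Let $c \in C$. Multiplication by $c$ is onto on $T/R$, so $T = R+cT$. It is one-to-one on $T/R$, so $R \cap cT = cR$. Hence $R/cR \cong T/cT$. Since $f(c) = (c,0)$, this element is a nonzerodivisor of $T$, and $T/cT = S/cS \star K/cK$.

In the strong case, Lemma~\ref{strong lemma} shows that $T/R$ is a vector space over the field $R_C$, and hence is a flat $R$-module. Then $T$ is flat, being an extension of flat modules. For every $R$-module $E$ we have $\Tor_1^R(T/R,E) = 0$, so $E$ embeds in $T \otimes_R E$. Thus $T$ is faithfully flat.
\end{proof}

\begin{rem}
The proof shows exactly what the analytic isomorphism requires. Let $D:S_C \rightarrow K_C$ be any derivation with $D(C) = 0$, and define $R$ by (a). Then $\delta$ identifies the cokernel of $f$ with $D(S)+K$. This module lies between $K$ and $K_C$, so it is divisible by all elements of $C$ only if it equals $K_C$. Therefore $f$ is an analytic isomorphism along $C$ if and only if $K_C = D(S)+K$.
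\end{rem}

The next statement is \cite[Corollary 4.7]{Olb} without the assumption that the maximal ideals are finitely generated; compare \cite[(2.6)]{OlbSub}.

\begin{cor} \label{completion}
Suppose that $R$ and $S$ are quasilocal, with maximal ideals $M$ and $N$, and that $N$ meets $C$. Then $f$ induces a ring isomorphism $\widehat{R} \rightarrow \widehat{S} \star \widehat{K}$, where $R$ is completed $M$-adically, and $S$ and $K$ are completed $N$-adically.
\end{cor}

\begin{proof}
The ring $T$ is quasilocal with maximal ideal $Q = N \oplus K$, and $Q^n = N^n \oplus N^{n-1}K$ for $n \geq 1$. Let $c \in N \cap C$, so that $c^n \in M^n$ and $f(c^n) \in Q^n$. The isomorphism of quasilocal rings $R/c^nR \rightarrow T/c^nT$ matches the $n$-th powers of their maximal ideals. Hence $f$ induces isomorphisms
$$R/M^n \longrightarrow T/Q^n = S/N^n \star K/N^{n-1}K.$$
Now pass to the inverse limit.
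\end{proof}

For the application at the end of the article we give a direct proof of part of \cite[Theorem 4.1]{Olb}. The calculation is a case of one in \cite[Lemma 3.2]{OlbGFF}.

\begin{prop} \label{integral}
The ring $S$ is integral over $R$. If it is finite over $R$, then $R = S$ and $K = K_C$.
\end{prop}

\begin{proof}
Given $x \in S$, choose $c \in C$ with $cD(x) \in K$ and $a \in \Ker D$ with $x-a \in cS$. Then $a \in R$ and $D((x-a)^2) = 2(x-a)D(x) \in K$. Thus $(x-a)^2 \in R$, and $x$ is integral over $R$. If $S$ is finite over $R$, then $cS \subseteq R$ for some $c \in C$, since $R_C = S_C$. By (c), $S = R+cS = R$, and then $K_C = K$ by Lemma~\ref{onto}.
\end{proof}

\section{Noetherian subrings}

In the strong case the Noetherian property can be tested modulo the elements of $C$, and there $R$ is an idealization. This yields \cite[Theorem 5.2]{Olb}.

\begin{thm} \label{Noetherian}
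Suppose that $D$ strongly twists the subring $R$ of the domain $S$ by the torsion-free module $K$, and let $C = (S \cap \Ker D) \setminus \{0\}$. Then $R$ is Noetherian if and only if $S$ is Noetherian and the $S$-module $K/cK$ is finitely generated for every $c \in C$.
\end{thm}

\begin{proof}
By Lemma~\ref{strong lemma}, $R_C = S_C$ is a field, so every nonzero ideal of $R$ or of $S$ meets $C$. Hence $R$ is Noetherian if and only if $R/cR$ is Noetherian for all $c \in C$, and likewise for $S$.

An idealization $A \star L$ is Noetherian if and only if $A$ is Noetherian and $L$ is finitely generated. Indeed, these conditions make $A \star L$ a finite algebra over a Noetherian ring. Conversely, $A$ is a quotient of $A \star L$, and the ideals contained in $0 \oplus L$ are the $A$-submodules of $L$. The theorem follows on applying this to the isomorphisms $R/cR \cong S/cS \star K/cK$ of Theorem~\ref{main}.
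\end{proof}

We close with examples that the restriction to positive characteristic had excluded.

\begin{cor}
Let $S$ be an uncountable local Noetherian domain of characteristic $0$ that is not a field, and let $K$ be a nonzero finitely generated torsion-free $S$-module. Then $S$ has a local Noetherian subring $R$ with the same quotient field such that $S$ is integral but not finite over $R$, and $\widehat{R} \cong \widehat{S} \star \widehat{K}$.
\end{cor}

\begin{proof}
Corollary~\ref{existence cor} provides a subring $R$ strongly twisted by $K$. It is Noetherian by Theorem~\ref{Noetherian}. By Lemma~\ref{strong lemma}, it has the same quotient field as $S$, and the maximal ideal of $S$ meets $C$. Hence $K \ne K_C$ by Nakayama's Lemma. By Proposition~\ref{integral}, $S$ is integral but not finite over $R$. In particular $R$ is local, and Corollary~\ref{completion} applies.
\end{proof}

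For instance, $S$ may be the local ring at a closed point of any irreducible complex variety of positive dimension, or a power series ring in finitely many variables over the $p$-adic integers. Examples of this kind for uncountable DVRs of equicharacteristic $0$, and for the $p$-adic integers themselves, were given in \cite{OlbAR}.

\end{document}
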